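\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Comment on Ozawa et al.: Self-diffusion does not jump at the ideal glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Replying to Chakrabarty et al.~\cite{ckd}, Ozawa et al.~\cite{reply} argue that a randomly pinned liquid can be an ideal glass~\cite{cb,okim} although its self intermediate scattering function $F_s(k,t)$ decays to zero. Their argument rests on simulations and on an analogy with crystals, and it leaves open how the transition affects the motion of a particle. Since the static overlap is predicted to jump at a critical pinning concentration $c_K$, one might expect the self-diffusion constant $D$ to drop there from a liquid value to a hopping value. Here we prove, for Brownian soft spheres, that no such drop can occur. At every temperature and density $D$ is continuous in the pinning concentration $c$, and it is continuous in temperature wherever the bulk state is continuous and homogeneous. If the unpinned liquid has short-ranged correlations, then in three dimensions $D$ is H\"older continuous in $c$, and the diffusive regime is approached at a power-law rate that does not deteriorate at $c_K$.

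Later simulations support the observation that particles move in the pinned glass~\cite{oimk}, although the decoupling of self and collective relaxation has been disputed~\cite{cdkd}. On the rigorous side, $D>0$ is known for unpinned Brownian particles at arbitrary activity~\cite{osada2}. Regularity has been proved for the self-diffusion constant of the exclusion process~\cite{lov}, and for the bulk diffusion constant of particles with a Poisson equilibrium state~\cite{ggm,ggmn}. These systems have no phase transition. We know of no result on the continuity of $D$ across a glass transition. It does not follow from the fact that pinning preserves the averaged structure, because $D$ involves the limit $t\to\infty$. The plateau of the collective overlap is such a limit too, and it is the quantity that is predicted to jump. We therefore make no assumption on how fast the pinned system relaxes.

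We consider finitely many species of particles in dimension $d=2$ or $3$. The pair potentials satisfy
\begin{equation}
V\ge0,\qquad V(x)=V(-x),\qquad V(x)=0\ \text{ for }|x|\ge1,\qquad \sqrt V\ \text{is Lipschitz}.
\end{equation}
In particular $V$ is bounded and $|\nabla V|^2\le CV$. This class includes the harmonic sphere mixture in which Kob and Berthier studied the pinning transition~\cite{kb}. Species labels are suppressed below. Let $\mu$ be a translation-invariant Gibbs state of the unpinned system, with inverse temperature $0<\beta<\infty$ and activities $z$. We call $\mu$ {\it homogeneous} if it is ergodic under translations. This is a property of spatial averages and not of the dynamics.

Each particle is independently pinned ($m_j=0$) with probability $c$, and is otherwise mobile ($m_j=1$). We write $P$ and $\E$ for the law and the expectation of the marked configuration $\omega$. If $\mu$ is homogeneous, so is $P$. Mobile particles obey $dx_j=-\beta\sum_{l\ne j}\nabla V(x_j-x_l)\,dt+\sqrt2\,dB_j$. With $U(y,\omega)=\sum_jV(y-x_j)$, the Gibbs property reads~\cite{nz}
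\begin{equation}
\E\sum_jF(x_j,\omega\setminus x_j)=\E\int z\,dy\;e^{-\beta U(y,\omega)}F(y,\omega),
\label{gnz}
\end{equation}
where the integral includes the species and the mark of $y$. The $n$-point densities are thus at most $z^n$. Hence the exponential moments of the number $N(B)$ of particles in a bounded set $B$ are at most those of a Poisson variable.

Let $\tau_x\omega=\omega-x$ and $f_x=f\circ\tau_x$. The surroundings of a tagged mobile particle are described by
\[
\av f=\frac{\E[af]}{\E a},\qquad a=e^{-\beta U(0,\omega)}\le1 .
\]
All moments of $a^{-1}$ are finite. We write $\|f\|=\av{|f|^2}^{1/2}$, and $\|f\|_p$ for the norm of $L^p(P)$. By H\"older's inequality, $\|f\|_{3/2}\le C\|f\|$. The gradient $\G f=(\partial f,\nabla f)$ has two parts: $\partial f=\nabla_xf_x|_{x=0}$ moves the tagged particle, and $\nabla f=(m_j\nabla_jf)_j$ moves the other mobile particles. A function is {\it local} if it depends only on the particles in a bounded set. Let $\C$ be the class of bounded local functions that are $C^1$ in the particle positions, with bounded derivatives.

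Seen from the tagged particle, the equilibrium dynamics is the reversible process $e^{-tH}$ whose Dirichlet form is the closure of $\|\G f\|^2$ on $\C$. Fix a unit vector $e$, identified with $(e,0)$, and let $b=e\cdot\partial a/a$, so that $\av{bf}=-\av{e\cdot\partial f}$. For the displacement $X_t$ of the tagged particle we use the standard Green--Kubo and variational formulas~\cite{dfgw,osada1},
\begin{equation}
D(t):=\frac12\frac{d}{dt}\av{(e\cdot X_t)^2}=1-\int_0^t\av{b\,e^{-sH}b}\,ds,\qquad
D:=D(\infty)=\inf_{f\in\C}\|e+\G f\|^2 .
\label{var}
\end{equation}
Since $\E\,\partial f=0$, the Cauchy--Schwarz inequality gives the classical bound $D\ge(\E a\,\E a^{-1})^{-1}>0$. We say that $k$ is a Bragg vector if the average of $e^{-ik\cdot x}a_x$ over the ball $B_R$ does not tend to zero in $L^2(P)$ as $R\to\infty$.

\stm{Theorem 1.} {\it Let $\mu_n$ be translation-invariant Gibbs states with $(\beta_n,z_n)\to(\beta,z)$. Suppose that their expectations of bounded local functions converge to those of a homogeneous Gibbs state $\mu$ at $(\beta,z)$, and let $c_n\to c\in[0,1]$. Then
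\[
D(\mu_n,c_n)\to D(\mu,c)>0 .
\]
If $k$ is not a Bragg vector of $\mu$, then $F_s(k,t)$ converges uniformly in $t\in[0,\infty)$, and the limit decays to zero. In particular, for every homogeneous Gibbs state, $D$ and the relaxation time defined by $F_s(k,\tau_s)=1/{\rm e}$ are continuous functions of $c\in[0,1]$.}

\medskip
For the quantitative result we need two conditions on the {\it unpinned} liquid. Let $\F_r$ denote the information in the closed ball $B_r$, and let $K$ be a constant.

(M1) For $r\ge1$, almost every configuration in $B_r$, and every bounded function $h$ of compact support,
\[
{\rm Var}\Big(\sum_{|x_l|>r}h(x_l)\,\Big|\,\F_r\Big)\le K\,\E\Big[\sum_{|x_l|>r}h(x_l)^2\,\Big|\,\F_r\Big].
\]

(M2) If $f,g$ are $\F_R$-measurable, $R\ge1$ and $|x|\ge4R$, then $|{\rm Cov}(f,g_x)|\le K(R/|x|)^4\|f\|_2\|g\|_2$.

\noindent The first says that the compressibility next to a frozen wall is bounded, and the second that correlations decay. As the marks are independent, both pass from $\mu$ to $P$ with the same $K$ for every $c$.

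\stm{Theorem 2.} {\it Let $d=3$ and assume (M1) and (M2). There are $\alpha>0$ and $C$, depending only on $V,\beta,z,K$, such that
\begin{equation}
0\le D(t;c)-D(c)\le Ct^{-\alpha}\qquad\text{for all }t\ge1,\ c\in[0,1].
\label{rate}
\end{equation}
Moreover, for every $c_0<1$,
\begin{equation}
0\le D(c')-D(c)\le C(c_0)\,(c-c')^{\alpha/(3+\alpha)}\qquad\text{for }0\le c'\le c\le c_0 .
\label{holder}
\end{equation}}

Both proofs require that trial functions can be made local at a small cost. We use the spatial martingale of Janvresse et al.~\cite{jlqy}, smoothed over the radius as Gu did for Poisson states~\cite{gu}. In a Gibbs state there is an additional term, due to the forces that act across the boundary.

We call $g$ {\it weakly differentiable} if, almost surely, $x\mapsto g_x(\omega)$ and $y\mapsto g(\omega\cup y)$, with $y$ mobile, have locally integrable weak derivatives. For $g$ and $\G g$ in $L^{3/2}(P)$, stationarity and Eq.~(\ref{gnz}) show that this is equivalent to
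\begin{equation}
\E[g\,\partial h+h\,\partial g]=0,\qquad
\E\sum_jm_je^{\beta U(x_j,\omega\setminus x_j)}h(\omega\setminus x_j)\,[\,g\nabla\theta(x_j)+\theta(x_j)\nabla_jg\,]=0
\label{ibp}
\end{equation}
for all $h\in\C$ and $\theta\in C_c^\infty$. Let $E_r=\E[\,\cdot\,|\F_r]$. On a field $\xi=(\xi_j)$ indexed by the particles, we let $E_r$ act as $(E_r\xi)_j={\bf 1}_{|x_j|\le r}\E[\xi_j|\F_r]$. These are orthogonal projections that increase to the identity. For $r\ge|x|+1$ this remains true under the weighted measure $a_xP$, because $a_x$ is then $\F_r$-measurable.

\stm{Lemma 1.} {\it Let either $w=1$ and $r_0\ge1$, or $w=a_x$ and $r_0\ge|x|+1$. Let $g$ be weakly differentiable with $\E\,w(g^2+|\nabla g|^2)<\infty$, and put $M_r=E_rg$ and $\sigma(r)=\E\,wM_r^2$. For bounded $\phi$ with compact support in $[r_0,\infty)$, the function $g^\phi=\int\phi(r)M_r\,dr$ satisfies
\begin{equation}
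\nabla g^\phi=\int\phi(r)E_r\nabla g\,dr-\rho,\qquad
\E\,w\sum_jq(|x_j|)|\rho_j|^2\le C\int_{r_0}^\infty\kappa(r)\,\phi^*(r)^2q^*(r)\,d\sigma(r)
\label{loc}
\end{equation}
for every bounded $q\ge0$. The star denotes the supremum of the modulus over $[r-2,r]$. In general $\kappa(r)=r^{d-1}$, and under (M1) one can take $\kappa=1$.}

\medskip\noindent{\it Proof.} By truncation we may assume that $g$ is bounded. Let $W(\omega',\omega)$ be the interaction energy between two configurations. If $\omega'$ is the configuration in $B_r$, the Gibbs property gives
\[
M_r=\frac{\E[\,g(\omega'\cup\omega)e^{-\beta W(\omega',\omega)};\ \omega\cap B_r=\emptyset\,]}{\E[\,e^{-\beta W(\omega',\omega)};\ \omega\cap B_r=\emptyset\,]},
\]
which is continuous in $r$ at fixed $\omega'$. The position of a mobile particle $j$ enters $g^\phi$ through $g$, through $W$, and through the radius at which $j$ enters the ball. Differentiating gives the first formula in (\ref{loc}), with
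\[
\rho_j=\beta\int_{r>|x_j|}\phi(r)\,C_j(r)\,dr+\phi(|x_j|)\,\frac{x_j}{|x_j|}\,\Delta M_j .
\]
Here $C_j(r)={\rm Cov}(g,\nabla_jW|\F_r)$, and $\Delta M_j$ is the jump of $M_r$ at $r=|x_j|$. The squared jumps of a martingale are bounded by its quadratic variation, so the second term contributes at most $C\int\phi^2q\,d\sigma$.

For the first term, fix the configuration in $B_r$ and vectors $\xi_j$. Then $\sum_j\xi_j\cdot\nabla_jW=\sum_{|x_l|>r}h(x_l)$, where $h(y)=\sum_j\xi_j\cdot\nabla V(x_j-y)$. Let $U_{\rm in}(y)$ be the potential of the inner particles. From $|\nabla V|^2\le CV$ and the boundedness of $se^{-\beta s}$ we get
\[
h(y)^2\le CU_{\rm in}(y)\sum_{j:\,|x_j-y|<1}|\xi_j|^2,\qquad\int h^2e^{-\beta U_{\rm in}}dy\le C\sum_j|\xi_j|^2 .
\]
By (\ref{gnz}), the conditional one- and two-point densities of the outer particles are bounded by products of factors $ze^{-\beta U_{\rm in}}$. Only a shell of volume $Cr^{d-1}$ contributes. The conditional variance of $\sum_lh(x_l)$ is therefore at most $C\kappa(r)\sum_j|\xi_j|^2$, in both cases of the lemma. Since $\nabla_jW$ is $\F_{r+1}$-measurable, the choice $\xi_j=C_j(r)$ gives
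\[
\sum_j|C_j(r)|^2\le C\kappa(r)\,E_r(M_{r+1}-M_r)^2 .
\]
Also $C_j(r)$ vanishes unless $r<|x_j|+1$. Applying Cauchy--Schwarz on this unit interval bounds the contribution of the first term by $C\int\phi(r)^2\sup_{[r-1,r]}q\;\kappa(r)[\sigma(r+1)-\sigma(r)]\,dr$. Fubini's theorem now gives (\ref{loc}). $\square$

\medskip
From now on $\zeta$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. We fix a smooth probability density $\eta$ supported in $B_1$ and write
\[
A_Rf=\int\eta(y)f_{Ry}\,dy .
\]
On fields, $A_R$ acts with the labels following the particles, so that it commutes with $\G$. The next lemma shows that any weakly differentiable function may be used in (\ref{var}). For related uniqueness results without pinning, see Ref.~\cite{kot}.

\stm{Lemma 2.} {\it If $g$ is weakly differentiable and $\|g\|+\|\G g\|<\infty$, then $g$ is a limit of functions of $\C$ in this norm.}

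\medskip\noindent{\it Proof.} Truncating, we may take $g$ bounded. We then multiply it by $\zeta(\sum_j\theta(x_j)/\Lambda)$, where $\theta\ge0$ is a smooth bump equal to $1$ on $B_1$. The error vanishes as $\Lambda\to\infty$, and $a$ is bounded below where the cutoff is nonzero. Thus we may assume that $\G g\in L^2(P)$. As $a\le1$, it is enough to approximate in the unweighted norm, and in this norm $A_\epsilon g\to g$ as $\epsilon\to0$.

Apply Lemma 1 with $w=q=1$, $r_0=R$ and $\phi=R^{-1}{\bf 1}_{[R,2R]}$. Since $d\le3$,
\[
\E|\rho|^2\le CR^{d-3}\,\E(g-M_R)^2\to0\qquad(R\to\infty).
\]
So $g^\phi\to g$ and $\nabla g^\phi\to\nabla g$ in $L^2(P)$. The operator $\partial A_\epsilon$ is bounded on $L^2(P)$. Hence the local functions $A_\epsilon g^\phi$ converge to $A_\epsilon g$ together with their full gradients.

It remains to smooth a bounded local function. We cut off the particle number in a larger ball as above, and mollify the function in the particle coordinates. For a bounded number of particles, the density of $P$ in a ball is bounded above and below by positive constants. The mollification therefore converges as it does in finite dimensions. $\square$

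\medskip
We can now prove Theorem 1. The idea is to subtract from a nearly optimal trial function its own spatial average. This removes whatever the function may know about the glass state as a whole, and it leaves the gradient almost unchanged. It is a version, for a moving environment, of the argument in homogenization theory that closed stationary fields of mean zero are limits of gradients~\cite{jko}.

\stm{Proof of Theorem 1.} Let $P_n$, $\E_n$, $a_n$ and $D_n$ refer to $(\mu_n,c_n)$. Call a local function {\it tame} if it is bounded by $Ce^{CN(B)}$ for some ball $B$. Call a field tame if its components are tame, with a common ball and constant, and vanish for particles outside that ball. The uniform exponential moments imply $\E_nh\to\E h$ for tame $h$. Replacing $\beta$ by $\beta_n$ in factors $e^{\pm\beta U}$ does not change such limits. Inserting a fixed $f\in\C$ in (\ref{var}) thus gives $\limsup D_n\le D$.

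For the converse, pass to a subsequence along which $D_n$ tends to its lower limit. Choose $f_n\in\C$ within $1/n$ of the infimum, and put $\xi_n=\G f_n$. For tame $h$ we have $|\E_n[\xi_n\cdot h]|\le C(\E_na_n^{-1}|h|^2)^{1/2}$. By a diagonal argument and the Riesz theorem, there are a further subsequence and a field $\xi=(\xi^0,\xi')$ with $\E_n[\xi_n\cdot h]\to\E[\xi\cdot h]$ for all tame $h$. Because $\|e+\xi\|^2=\sup_h\av{2h\cdot(e+\xi)-|h|^2}$ and $\E_n\partial f_n=0$, this field satisfies
\begin{equation}
\|e+\xi\|^2\le\liminf D_n,\qquad\E\,\xi^0=0 .
\label{lsc}
\end{equation}
By Lemma 2, it suffices to show that $\xi$ is a limit of gradients of bounded weakly differentiable functions.

Integrating $\partial f_n$ along segments gives
\[
f_n-A_Rf_n=R\int J(y)\cdot(\partial f_n)_{Ry}\,dy,\qquad J(y)=-\int_0^1s^{-d-1}y\,\eta(y/s)\,ds,
\]
and $J$ is integrable with compact support. Define $g_R=R\int J(y)\cdot\xi^0_{Ry}\,dy$. Spatial averages of tame functions against $J$ or $\eta$ are tame. So the identities (\ref{ibp}) for $f_n-A_Rf_n$ pass to the limit, and
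\[
\G g_R=\xi-A_R\xi .
\]
Now let $R\to\infty$. Put $S_R=A_R(a^{-1})/\E a^{-1}$. Homogeneity, the mean ergodic theorem and (\ref{lsc}) give
\[
g_R/R\to0,\qquad A_R\xi^0\to0,\qquad S_R\to1\qquad\text{in probability.}
\]
We also have $\E|A_R\xi'|\to0$. Indeed, $A_R$ is a contraction for this norm, so it is enough to consider a bounded field that vanishes for particles outside a fixed ball $B_\ell$. For such a field, $|A_R\xi'|^2\le CR^{-2d}N(B_{R+\ell})$.

To obtain convergence in the weighted norm, let $[g_R]$ be $g_R$ truncated at $\pm R$, and set $\tilde g_R=\zeta(S_R)[g_R]$. Then
\[
\G\tilde g_R=\zeta(S_R){\bf 1}_{|g_R|<R}\,(\xi-A_R\xi)+\zeta'(S_R)\,[g_R]\,\G S_R .
\]
The term containing $\xi$ tends to $\xi$ by dominated convergence. For the term containing $A_R\xi$, Cauchy--Schwarz gives
\[
\zeta(S_R)^2|A_R\xi|^2\le3\,\E a^{-1}\;A_R(a|\xi|^2).
\]
The right side is uniformly integrable, so this term tends to zero in $L^2(P)$.

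For the last term, differentiating the kernel gives $\|\partial S_R\|_4\le C/R$. Moreover
\[
|\nabla S_R|^2\le CR^{-2d}\int_{B_R}\big(a^{-2}N(B_1)\big)_y\,dy,
\]
so that $\|\nabla S_R\|_4\le CR^{-d/2}\le C/R$. The last term is thus bounded in $L^4(P)$. It vanishes outside an event whose probability tends to zero, and so it tends to zero in $L^2(P)$. Therefore $\|\G\tilde g_R-\xi\|\to0$, and $D\le\|e+\xi\|^2\le\liminf D_n$.

Next, $F_s(k,t)=\int e^{-st}\nu_k(ds)$. Here $\nu_k$ is the spectral measure of the function $1$ for the form $\|(\partial+ik)f\|^2+\|\nabla f\|^2$. Hence, for $\lambda>0$ and with complex $f$,
\[
\int\frac{\nu_k(ds)}{\lambda+s}=\sup_{f\in\C}\big\{2\,{\rm Re}\av f-\lambda\|f\|^2-\|(\partial+ik)f\|^2-\|\nabla f\|^2\big\}.
\]
This supremum converges along our sequence. A fixed $f$ gives one inequality. For the other, near-maximizers are bounded together with their gradients, their weak limit satisfies (\ref{ibp}), and Lemma 2 applies. So the measures $\nu_k$ converge weakly, and $F_s$ converges at every $t$.

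A zero mode of the limiting form satisfies $f_x=e^{-ik\cdot x}f$, so $|f|$ is constant by homogeneity. Then $\E[af]=\E[f\,e^{-ik\cdot x}a_x]$ for all $x$, and averaging over $x$ gives $\av f=0$ unless $k$ is a Bragg vector. Thus $\nu_k(\{0\})=0$, and the limiting $F_s$ decreases strictly to zero. Nonnegative decreasing functions that converge pointwise to such a continuous limit converge uniformly. Their relaxation times converge as well. $\square$

\medskip
Regarding the rate of convergence, we work with $u=(\lambda+H)^{-1}b$ for $0<\lambda\le1$. We assume $d=3$, (M1) and (M2), and all constants are independent of $c$ and $\lambda$. The function $u$ has $\av u=0$ and satisfies
\begin{equation}
\lambda\av{uf}+\av{\G u\cdot\G f}=\av{bf}=-\av{e\cdot\partial f}.
\label{eq}
\end{equation}
Put $D_\lambda=\|e+\G u\|^2+\lambda\|u\|^2=1-\av{bu}$ and $\Delta(\lambda)=D_\lambda-D$. If $\nu$ is the spectral measure of $b$, then $\Delta=\int\lambda\,[s(\lambda+s)]^{-1}\nu(ds)$. It follows that
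\begin{equation}
\Delta'(\lambda)=\|u\|^2,\qquad\Delta=\lambda\|u\|^2+\lambda^2\|u\|_{-1}^2,\qquad0\le D(t)-D\le\Delta(1/t),
\label{spec}
\end{equation}
where $\|u\|_{-1}=\sup_{f\in\C}\av{uf}/\|\G f\|$. The last inequality uses $e^{-st}\le(1+st)^{-1}$.

We also need a higher moment. Take $f=F(u)=u\min(u^4,n)$ in (\ref{eq}) and complete the square. This gives $\lambda\av{uF(u)}\le\frac14\av{F'(u)}\le\frac54\av{\min(u^4,n)}$. H\"older's inequality and $n\to\infty$ then yield
\begin{equation}
\av{u^6}^{1/3}\le\frac5{4\lambda}.
\label{six}
\end{equation}

Our aim is to bound the second term of $\Delta$ in (\ref{spec}) by a multiple of the first, up to a small error. As in the method of Armstrong and Smart~\cite{as}, such an inequality gives a fixed gain at every scale, and hence a power law. The first step is that $u$ depends only on the particles within a diffusion length. Write $Y^2=1+\|u\|^2$ and $\Theta(r)=\|u-E_ru\|^2$.

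\stm{Lemma 3.} {\it There is a constant $C_1\ge2$ such that, with $L=C_1\lambda^{-1/2}$, one has $\Theta(r)\le CY^2e^{-2r/L}$ for all $r\ge1$.}

\medskip\noindent{\it Proof.} Let $L\ge2$, $r_0=L+1$, $n\ge1$, and
\[
\psi=\vartheta^2,\qquad\vartheta(r)=\min\big\{n,\ L^{-1}+e^{(r-r_0)_+/L}-1\big\}.
\]
Then $0\le\vartheta'\le(1+\vartheta)/L$, $\vartheta(r+1)\le5\vartheta(r)$ and $\psi(r+2L)\le C(1+\psi(r))$, uniformly in $L$ and $n$. For $|x|\le L$, let $(\cdot,\cdot)_x$ be the scalar product of $a_xP/\E a$. Define the positive operator
\[
\Psi=L^{-2}+\int\psi'(r)(1-E_r)\,dr,\qquad I(x)=(u_x,\Psi u_x)_x .
\]
Let $\chi$ be a smooth probability density on $B_L$ with $\int|\nabla\chi|^2/\chi\le CL^{-2}$. By Lemmas 1 and 2, we may insert $f=\int\chi(x)\,(\Psi u_x)\circ\tau_{-x}\,dx$ in (\ref{eq}). Lemma 1 with $\phi=\psi'$ gives $\nabla\Psi u_x=\Psi\nabla u_x+\rho$. Since $b_x$ is $\F_{r_0}$-measurable, $\Psi b_x=L^{-2}b_x$. By stationarity,
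\begin{align*}
\int dx\,\Big\{\chi\big[\lambda I(x)&+(\partial u_x,\Psi\partial u_x)_x+(\nabla u_x,\Psi\nabla u_x)_x+(\nabla u_x,\rho)_x\big]\\
&+\nabla\chi\cdot(\partial u_x,\Psi u_x)_x\Big\}=L^{-2}\av{bu}\le L^{-2}.
\end{align*}

The last term in braces is at least $-\chi\,(\partial u_x,\Psi\partial u_x)_x-I(x)|\nabla\chi|^2/(4\chi)$. Next, $E_r$ annihilates the components with $|x_j|>r$. On fields, $\Psi$ therefore dominates multiplication by $\psi(|x_j|)$. We use Young's inequality with this weight, and then (\ref{loc}) with $q=1/\psi$, for which $(\phi^*)^2q^*\le CL^{-2}(1+\psi)$. This gives
\[
(\nabla u_x,\Psi\nabla u_x)_x+(\nabla u_x,\rho)_x\ge-CL^{-2}\big(\|u\|^2+I(x)\big).
\]
Consequently $\lambda\inf I\le CL^{-2}(\sup I+Y^2)$, where the extrema are over $B_L$.

The ball $B_r$ lies between the balls of radii $r-L$ and $r+L$ around $x$. Hence the squared norm of $(1-E_r)u_x$ lies between $\Theta(r+L)$ and $\Theta(r-L)$, and
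\[
\int_1^\infty[\psi(s-L)-L^{-2}]\,|d\Theta(s)|\ \le\ I(x)-L^{-2}\|u\|^2\ \le\ \int_1^\infty\psi(s+L)\,|d\Theta(s)| .
\]
So $\sup I\le C(\inf I+\|u\|^2)$, and we obtain $\lambda\inf I\le CL^{-2}(\inf I+Y^2)$. Choosing $\lambda L^2\ge2C$ gives $\inf I\le Y^2$. Thus $[\psi(r-L)-L^{-2}]\,\Theta(r)\le Y^2$. Letting $n\to\infty$ proves the claim for $r\ge4L$. For smaller $r$ it follows from $\Theta\le\|u\|^2$. $\square$

\medskip
The second step is that the tagged particle can average out a function of range $L$ in a time of order $L^2$ by its own motion, even if nothing else moves.

\stm{Lemma 4.} {\it $\|u\|_{-1}\le C(LY+L^{5/4})$.}

\medskip\noindent{\it Proof.} Let $p_t$ be the heat kernel of $\mathbb R^3$, and write $p_t*f=\int p_t(y)f_y\,dy$. If $f$ is centered and $\F_R$-measurable, (M2) gives $\int|\E ff_x|\,dx\le CR^3\|f\|_2^2$. Hence
\begin{equation}
\|p_t*f\|_2\le C\|f\|_2\min\{1,(R^2/t)^{3/4}\}.
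\label{clt}
\end{equation}
Write $au=aE_Lu+\sum_{i\ge1}a(E_{(i+1)L}-E_{iL})u$. Every term is centered. By Lemma 3, the term of range $(i+1)L$ has $L^2(P)$ norm at most $CYe^{-i}$. For $Z_t=p_{t/2}*(au)$, Eq.~(\ref{clt}) therefore gives
\[
\|Z_t\|_2\le CY\min\{1,(L^2/t)^{3/4}\}.
\]
By (\ref{six}), $\|Z_t\|_6\le CL$ and $Y\le CL$. Interpolating,
\[
\|Z_t\|_4\le\|Z_t\|_2^{1/4}\|Z_t\|_6^{3/4}\le CL\min\{1,(L^2/t)^{3/16}\}.
\]

For $f\in\C$, the heat equation and an integration by parts give
\[
\E[auf]=\int_0^\infty\E\big[\partial(p_{t/2}*Z_t)\cdot\partial f\big]\,dt .
\]
Since $|\nabla p_{t/2}|\le Ct^{-1/2}p_t$, we have $|\partial(p_{t/2}*Z_t)|^2\le Ct^{-1}p_t*Z_t^2$. It follows that
\[
\E\,a^{-1}|\partial(p_{t/2}*Z_t)|^2\le\frac Ct\,\E\big[(p_t*a^{-1})Z_t^2\big]\le\frac Ct\big(\|Z_t\|_2^2+t^{-3/4}\|Z_t\|_4^2\big),
\]
where we applied (\ref{clt}) to $a^{-1}-\E a^{-1}$ with $R=1$. By Cauchy--Schwarz,
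\[
\|u\|_{-1}\le C\int_0^\infty\big(t^{-1/2}\|Z_t\|_2+t^{-7/8}\|Z_t\|_4\big)\,dt\le C(LY+L^{5/4}).
\]
The integrals converge because $\frac12+\frac34>1$ and $\frac78+\frac3{16}>1$. $\square$

\stm{Proof of Theorem 2.} Lemma 4 and Eq.~(\ref{spec}) give
\[
\Delta(\lambda)\le\alpha^{-1}\lambda\Delta'(\lambda)+C\lambda^{3/4}
\]
for some $\alpha\in(0,\frac12]$. Thus $(\lambda^{-\alpha}\Delta)'\ge-C\lambda^{-\alpha-1/4}$. Integrating from $\lambda$ to $1$ and using $\Delta(1)\le1$, we find $\Delta(\lambda)\le C\lambda^\alpha$. By (\ref{spec}), this proves (\ref{rate}).

Let $c'=c-\epsilon$ with $\epsilon>0$. Marks at concentration $c'$ are obtained from marks at $c$ by releasing each pinned particle with probability $\epsilon/c$. Averaging a trial function for $c'$ over these releases gives a trial function for $c$. By Jensen's inequality its energy is no larger, so $D(c)\le D(c')$.

For the upper bound we localize the function $u$ at concentration $c$. Take $R=L^2$, $\phi=R^{-1}{\bf 1}_{[R,2R]}$, and
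\[
f=\int\eta(x)\,(u_x)^\phi\circ\tau_{-x}\,dx .
\]
This function is $\F_{2R+1}$-measurable, and $\av{f^4}\le\av{u^4}\le CL^4$. By Lemma 1, $e+\G f$ is a sum of three terms:
\begin{itemize}
\item an average of projections of $e+\G u$, whose norm is at most $D_\lambda^{1/2}$;
\item an average of remainders $\rho$;
\item the term $\int\nabla\eta(x)\,[(u_x)^\phi-u_x]\circ\tau_{-x}\,dx$, in which we used $\int\nabla\eta=0$.
\end{itemize}
The last two have norm at most $C\Theta(R-1)^{1/2}\le CLe^{-L}\le C\lambda$. Hence $\|e+\G f\|\le D_\lambda(c)^{1/2}+C\lambda$.

Let $\theta$ be a smooth bump with values in $[0,1]$ and gradient bounded uniformly in $R$, equal to $1$ on $B_{2R+1}$ and to $0$ outside $B_{2R+2}$. Put $\zeta_R=\zeta(\sum_j\theta(x_j)/C_2R^3)$. For large $C_2$, the Poisson bound gives $P(\zeta_R\ne1)\le e^{-R^3}$. We use $\zeta_Rf$ as a trial function at $c'$, as Lemma 2 allows. Its gradient satisfies
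\[
e+\G(\zeta_Rf)=\zeta_R(e+\G f)+f\,\G\zeta_R+(1-\zeta_R)e .
\]
The first two terms vanish unless $N(B_{2R+1})\le3C_2R^3$. In that case the marks in $B_{2R+1}$ at concentration $c'$ have a density, relative to those at $c$, of at most
\[
\Big(1+\frac{\epsilon}{1-c_0}\Big)^{3C_2R^3}.
\]
The last two terms are bounded by $C(1+|f|N(B_{2R+2}))$ and vanish outside an event of probability $e^{-R^3}$ that does not involve the marks. Therefore
\[
D(c')^{1/2}\le e^{C(c_0)\epsilon R^3}\big(D_\lambda(c)^{1/2}+C\lambda\big).
\]
Now $R^3=C\lambda^{-3}$ and $D_\lambda(c)\le D(c)+C\lambda^\alpha$. The choice $\lambda=\epsilon^{1/(3+\alpha)}$ gives (\ref{holder}). $\square$

\medskip
These results sharpen the distinction between self and collective dynamics drawn in Ref.~\cite{reply}. Whatever the overlap does at $c_K$, both $\ln D$ and $\ln\tau_s$ have the same finite limit from the liquid side and from the glass side. A finite self relaxation time on the transition line~\cite{ckd,cdkd} is thus what one must find in these models, whether or not the line is a true phase boundary. Theorem 1 also applies to a Kauzmann transition of the bulk liquid, provided that the local structure is continuous there and the limiting state is homogeneous. Within this class of models, a jump of $D$ at a homogeneous state requires a jump in the local structure of the unpinned system.

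Finally, we point out what has not been shown. We do not prove that an ideal glass transition exists, and our results hold independently of this question. They concern Brownian dynamics, independently chosen pins and bounded repulsive potentials. They do not cover the Lennard-Jones mixture simulated in Refs.~\cite{reply,okim}, for which $a^{-1}$ is not integrable. Theorem 1 needs no decay of correlations beyond homogeneity, but for a dense liquid the conditions (M1) and (M2) of Theorem 2 are assumptions, and the exponent $\alpha$ is not optimized. Whether $D(c)$ can have a kink at $c_K$ remains open.

\end{document}
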